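\documentclass[10pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sim}{\mathcal{S}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dl}{\mathsf{L}}
\newcommand{\Da}{\mathsf{A}}
\newcommand{\Up}{{\Uparrow}\,}
\newcommand{\Mbar}{\overline{M}}

\title{Uniform measures on braid monoids\\ by induction on the number of strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}\textbf{Abstract}\end{center}
Abbes, Gou\"ezel, Jug\'e and Mairesse proved that the uniform distribution on
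positive braids, or dual positive braids, of length $k$ converges to a measure
on infinite braids under which the Garside factors form an explicit Markov
chain. We give a short proof of this theorem, together with their
classification of uniform measures. It uses neither the connectivity of the
Charney graph, nor Perron--Frobenius theory, nor graded M\"obius inversion. The
main step is an induction showing that the M\"obius polynomials satisfy
$H_n=H_{n-1}(1-F_n)$, where the coefficients of the series $F_n$ are
non-negative and non-decreasing in~$n$.
\end{abstract}

\section{Introduction}

The positive braids on $n$ strands are the elements of the monoid
\begin{equation}\label{eq:pres}
B_n^+=\bigl\langle\sigma_1,\dots,\sigma_{n-1}\ \big|\
\sigma_i\sigma_j=\sigma_j\sigma_i\ \ (|i-j|\geq2),\quad
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}\bigr\rangle^+ .
\end{equation}
Finitely many of them have a given length~$k$; let $\mu_k$ be the uniform
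distribution on these. Each braid has a normal form, which goes back to
Garside~\cite{Gar}, and we are concerned with the following question:
\begin{quotation}
How is the normal form distributed under $\mu_k$ when $k$ is large?
\end{quotation}

Counting braids is the easier part. Their growth series is the inverse of a
polynomial $H_n$, the \emph{M\"obius polynomial}; see Deligne~\cite{Del},
Bronfman~\cite{Bro}, and Albenque and Nadeau~\cite{AN}. The normal form was
studied experimentally by Gebhardt and Tawn~\cite{GT}, and the question was
answered by Abbes, Gou\"ezel, Jug\'e and Mairesse~\cite{AGJM}, both for $B_n^+$
and for the dual monoid of Birman, Ko and Lee~\cite{BKL}. Their answer has
three parts. Let $q_n$ be the smallest positive root of~$H_n$. First, a
probability measure on finite and infinite braids giving mass $p^{|x|}$ to the
multiples of each braid $x$ exists exactly for $p\in[0,q_n]\cup\{1\}$, and it
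is unique. Second, under this measure the normal form is an explicit Markov
chain. Third, $\mu_k$ converges to the measure of parameter~$q_n$.

The proof in~\cite{AGJM} starts from the strong connectivity of the Charney
graph, which is quoted for $B_n^+$ and obtained by constructing paths for the
dual monoid. Perron--Frobenius theory is then applied to one matrix to count
braids, and to others to prove that the weights of the chain are positive and
to exclude $q_n<p<1$. A graded M\"obius transform relates divisibility to
normal forms. The later extension to Artin--Tits monoids~\cite{AGJM2} relies on
the same three tools.

\medskip

Here we prove all three parts, for both monoids, without these tools. Instead
of fixing~$n$, we let it vary. A single inclusion--exclusion formula gives
\[
H_n=H_{n-1}-\sum_{i=1}^{n-1}w_i\,H_i\,H_{n-i},
\]
with $w_i=t^i$ for $B_n^+$ and $w_i=t$ for the dual monoid. A few lines of
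induction show that the series $F_n=1-H_n/H_{n-1}$ has non-negative
coefficients, non-decreasing in~$n$. Then $q_n$ is the solution of the scalar
equation $F_n(t)=1$, and $q_n<q_{n-1}$. This gives the growth estimate, the
positivity of the weights and the range of~$p$ all at once. The same
inclusion--exclusion formula, integrated, gives the Markov property.

The definitions and theorems of Sections~\ref{sec:measures}
and~\ref{sec:finite} are those of~\cite{AGJM}; our contribution is the proof.
The idea of reaching the smallest root through quotients of polynomials with
non-negative Taylor coefficients is borrowed from the study of independence
polynomials, see Scott and Sokal~\cite{SS} and Csikv\'ari~\cite{Csi}. The way
we exclude parameters resembles Shearer's criterion, discussed in~\cite{SS}.
We claim no novelty for the recurrence as an identity: it can be derived from
Bronfman's formula for $B_n^+$, and it is of the classical Schr\"oder type for
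the dual monoid. For the latter, Ishibe and Saito~\cite{IS} proved by means of
Jacobi polynomials that all roots of $H_n$ are real and simple and that $q_n$
decreases. For $B_n^+$, our positivity lemma is a finite counterpart of a
theorem of Sokal~\cite{Sok}, through a link found by Flores and
Gonz\'alez-Meneses~\cite{FG}.

Section~\ref{sec:monoids} lists the textbook facts that we use, and
Section~\ref{sec:comb} contains the induction. Uniform measures are treated in
Section~\ref{sec:measures}, and the convergence of $\mu_k$ in
Section~\ref{sec:finite}, where the proof ends. Section~\ref{sec:four} returns
to the conjecture of Gebhardt and Tawn with a computation on four strands, and
Section~\ref{sec:ext} discusses the scope of the method.

\section{The two braid monoids and their normal forms}\label{sec:monoids}

Everything in this section is classical. We refer to~\cite{DDGKM} for Garside
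theory, to~\cite{BB} for permutations, and to~\cite{BKL,BDM} for the dual
monoid.

\subsection{Garside structure}

In the group with presentation~\eqref{eq:pres}, put
\begin{equation}\label{eq:bkl}
\sigma_{i,j}=(\sigma_i\cdots\sigma_{j-1})(\sigma_i\cdots\sigma_{j-2})^{-1},
\qquad 1\leq i<j\leq n,
\end{equation}
so that $\sigma_{i,i+1}=\sigma_i$. Let $\Sigma$ be either the set of all
$\sigma_i$ (the \emph{Artin case}) or the set of all $\sigma_{i,j}$ (the
\emph{dual case}). The monoid $M$ generated by $\Sigma$ is respectively $B_n^+$
or the dual braid monoid~$B_n^{+*}$. We call its elements braids, and denote
its unit by~$\unit$.

There is an additive length $|x|$ on $M$ for which generators have length~$1$.
Left divisibility, defined by $x\leq y\iff y\in xM$, is a lattice order. For
$I\subseteq\Sigma$, let $\Delta_I$ be the least upper bound of~$I$, with
$\Delta_\emptyset=\unit$. The braid $\Delta=\Delta_\Sigma$ has the same left and
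right divisors. They are called \emph{simple}, and form a finite set~$\Sim$.
For $y\in M$ and $x\in\Sim$, put
\[
\Dl(y)=\{\sigma\in\Sigma:\sigma\leq y\},\qquad
\Da(x)=\{\sigma\in\Sigma:x\sigma\in\Sim\}=\Dl(x^{-1}\Delta).
\]
For $x,y\in\Sim$, write $x\to y$ if $\Da(x)\cap\Dl(y)=\emptyset$. Thus
$x\to\unit$ always holds, and $\unit\to y$ forces $y=\unit$.

The normal form theorem states that $(x_j)_{j\geq1}\mapsto x_1x_2\cdots$ is a
bijection from the infinite paths in $(\Sim,\to)$ that reach $\unit$ onto~$M$,
and that the path of a braid~$x$, its \emph{normal form}, satisfies
\begin{equation}\label{eq:nf}
x_1\cdots x_j=x\wedge\Delta^j\qquad(j\geq1).
\end{equation}
In particular $\Dl(x)=\Dl(x_1)$, and $x\leq\Delta^j$ for large~$j$.

\subsection{Simple braids as permutations and partitions}\label{sec:simple}

Call a partition of $\{1,\dots,n\}$ \emph{admissible} if its blocks are
intervals (Artin case), or if it is non-crossing (dual case). For such a
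partition~$\pi$, let $\Sigma_\pi$ be the set of those $\sigma_{i,j}\in\Sigma$
with $i$ and $j$ in the same block. For $I\subseteq\Sigma$, let $\pi(I)$ be the
finest admissible partition $\pi$ with $I\subseteq\Sigma_\pi$.

In the Artin case, $\sigma_i\mapsto(i\ \,i+1)$ identifies $(\Sim,\leq)$ with the
symmetric group under the weak order, and the words representing simple braids
are the reduced words. The permutation $\Delta_I$ reverses each block
of~$\pi(I)$, so a block of size $m$ contributes $\binom m2$ to~$|\Delta_I|$.

In the dual case, $(\Sim,\leq)$ is isomorphic to the lattice of non-crossing
partitions under refinement. A partition corresponds to the product, over its
blocks $\{b_1<\dots<b_m\}$, of the commuting braids
$\sigma_{b_1,b_2}\cdots\sigma_{b_{m-1},b_m}$. Hence
$\Delta=\sigma_1\cdots\sigma_{n-1}$, the braid $\Delta_I$ corresponds
to~$\pi(I)$, and a block of size $m$ contributes $m-1$ to~$|\Delta_I|$.

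In both cases, if $z$ is simple then $\Dl(z)=\Sigma_\pi$ for some
admissible~$\pi$. Indeed, every subset of $\Sigma$ has this form in the Artin
case, and $\pi$ is the partition of $z$ in the dual case.

\section{M\"obius polynomials and combinatorics of braids}\label{sec:comb}

\subsection{Inclusion--exclusion}

For $x\in M$ and $A\subseteq\Sigma$, define
\[
E(x,A)=\{xy:\ y\in M,\ \Dl(y)\cap A=\emptyset\},\qquad
K_A(t)=\sum_{I\subseteq A}(-1)^{|I|}\,t^{|\Delta_I|}.
\]
The \emph{M\"obius polynomial} is $H_n=K_\Sigma$. Thus $H_1=1$ and $H_2=1-t$.

A path $x_1\to\dots\to x_j$ can be continued by the normal form of $y$ exactly
when $\Dl(y)$ is disjoint from $\Da(x_j)$. Therefore
\begin{equation}\label{eq:prefix}
\{\text{braids whose normal form begins with }x_1,\dots,x_j\}
=E\bigl(x_1\cdots x_j,\Da(x_j)\bigr).
\end{equation}

We have the following identity between indicator functions on~$M$:
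\begin{equation}\label{eq:ie}
\one_{E(x,A)}=\sum_{I\subseteq A}(-1)^{|I|}\,\one_{x\Delta_IM}.
\end{equation}
Indeed, both sides vanish outside $xM$, and at $xy$ the right side is
$\sum_{I\subseteq A\cap\Dl(y)}(-1)^{|I|}$. In terms of the growth series
$G_n(t)=\sum_{z\in M}t^{|z|}$, it gives
\begin{equation}\label{eq:series}
\sum_{z\in E(x,A)}t^{|z|}=t^{|x|}K_A(t)\,G_n(t).
\end{equation}
Since $E(\unit,\Sigma)=\{\unit\}$, we recover the known formula $H_nG_n=1$.

\begin{lemma}\label{lem:product}
If $\pi$ is admissible, then $K_{\Sigma_\pi}=\prod_{B\in\pi}H_{|B|}$.
\end{lemma}

\begin{proof}
Number the points of each block $B$ increasingly from $1$ to~$|B|$. A subset
$I\subseteq\Sigma_\pi$ then amounts to a set $I_B$ of generators on $|B|$
strands for each~$B$. A refinement of $\pi$ is admissible if and only if it is
admissible within each block, so $\pi(I)$ is the union of the
partitions~$\pi(I_B)$. By Section~\ref{sec:simple},
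$|\Delta_I|=\sum_B|\Delta_{I_B}|$, and the sum defining $K_{\Sigma_\pi}$
factors.
\end{proof}

\subsection{Adding a strand}

Put $w_i=t^i$ in the Artin case and $w_i=t$ in the dual case.

\begin{lemma}\label{lem:rec}
For $n\geq2$,
\begin{equation}\label{eq:rec}
H_n=H_{n-1}-\sum_{i=1}^{n-1}w_i\,H_i\,H_{n-i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_i$ be the partition with blocks $\{1,\dots,i\}$ and $\{i+1,\dots,n\}$.
We claim that the simple braids $s\neq\unit$ with
$\Dl(s)\cap\Sigma_{\pi_1}=\emptyset$ can be listed as $s_1,\dots,s_{n-1}$, where
$t^{|s_i|}=w_i$ and $\Da(s_i)=\Sigma_{\pi_i}$.

In the Artin case, the condition on $\Dl(s)$ selects the shortest element in
each of the $n$ right cosets of the stabilizer of~$1$. These elements are
$\unit$ and the $s_i=\sigma_1\cdots\sigma_i$, since each $s_i$ has a single
reduced word, which begins with~$\sigma_1$. That word ends with~$\sigma_i$, so
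$\Da(s_i)=\Sigma\setminus\{\sigma_i\}=\Sigma_{\pi_i}$.

In the dual case, the condition says that no block of $s$ contains two of the
points $2,\dots,n$, so $s$ is one of the $s_i=\sigma_{1,i+1}$.
By~\eqref{eq:bkl},
$s_i^{-1}\Delta=(\sigma_1\cdots\sigma_{i-1})(\sigma_{i+1}\cdots\sigma_{n-1})$,
which is the simple braid with partition~$\pi_i$. This proves the claim.

Sorting braids by the first factor of their normal form, we obtain
from~\eqref{eq:prefix}
\[
E(\unit,\Sigma_{\pi_1})=\{\unit\}\sqcup\bigsqcup_{i=1}^{n-1}E(s_i,\Sigma_{\pi_i}).
\]
By~\eqref{eq:series} and Lemma~\ref{lem:product}, this gives
$H_{n-1}G_n=1+\sum_iw_iH_iH_{n-i}G_n$. Multiply by~$H_n$.
\end{proof}

For $n\geq2$, let $F_n=1-H_n/H_{n-1}$, a power series without constant term.
Note that $F_2=t$. We write $U\succeq V$ if all coefficients of $U-V$ are
non-negative.

\begin{lemma}\label{lem:pos}
For $n\geq2$, we have $F_{n+1}\succeq F_n+w_n$. In particular $F_n\succeq t$.
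\end{lemma}

\begin{proof}
By~\eqref{eq:rec}, $F_n=\sum_{i=1}^{n-1}w_iQ_{n,i}$ with
$Q_{n,i}=H_iH_{n-i}/H_{n-1}$. Assume that
$F_n\succeq\dots\succeq F_2\succeq0$ and that $Q_{n,i}\succeq0$ for
$1\leq i<n$, as is the case for $n=2$. For such~$i$,
\[
Q_{n+1,i}=Q_{n,i}\,\frac{1-F_{n+1-i}}{1-F_n}
=Q_{n,i}\Bigl(1+(F_n-F_{n+1-i})\sum_{r\geq0}F_n^{\,r}\Bigr)\succeq Q_{n,i}.
\]
Moreover $Q_{n+1,n}=1$. Summing with the weights $w_i$ gives
$F_{n+1}\succeq F_n+w_n$, and both assumptions pass to $n+1$.
\end{proof}

\subsection{The root of smallest modulus}

\begin{proposition}\label{prop:root}
There are real numbers $1=q_2>q_3>\dots>0$ such that, for all $n\geq2$:
\begin{enumerate}
\item $q_n$ is a simple root of~$H_n$, and its only root in the disc
$|z|\leq q_n$;
\item $H_{n+1}(p)<0$ whenever $q_{n+1}<p\leq q_n$ and $p\neq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Point~1 holds for $H_2=1-t$. Suppose that $q_2>\dots>q_n$ satisfy point~1. The
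series $F_n$ and $F_{n+1}$ converge for $|z|<q_n$, because $H_{n-1}$ and $H_n$
have no root there. As $t$ increases to~$q_n$, we have $F_n(t)\to1$, since
$H_n(q_n)=0\neq H_{n-1}(q_n)$. By Lemma~\ref{lem:pos}, $F_{n+1}(t)>1$ for $t$
close to~$q_n$. Also $F_{n+1}(0)=0$ and $F_{n+1}'\geq1$ on $[0,q_n)$. Hence
$1-F_{n+1}$ has exactly one zero $q_{n+1}$ in $(0,q_n)$, and this zero is
simple.

If $|z|\leq q_{n+1}$ and $z\neq q_{n+1}$, then
$\operatorname{Re}(z^r)\leq q_{n+1}^r$ for all~$r$, with strict inequality for
$r=1$. As $F_{n+1}\succeq t$, it follows that $\operatorname{Re}F_{n+1}(z)<1$.
The factorization $H_{n+1}=H_n(1-F_{n+1})$ now gives point~1 for $n+1$, and
point~2 for $p<q_n$.

Finally, let $p=q_n\neq1$, so that $n\geq3$. Then $H_n(p)=0$, while $H_m(p)>0$
for $m<n$ because $H_m(0)=1$ and $H_m$ has no root in $[0,p]$.
By~\eqref{eq:rec},
\[
H_{n+1}(p)=-\sum_{i=2}^{n-1}w_i(p)\,H_i(p)\,H_{n+1-i}(p)<0.\qedhere
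\]
\end{proof}

From now on we fix $n\geq2$ and write $q=q_n$. Let $\lambda(k)$ be the number of
braids of length~$k$.

\begin{corollary}\label{cor:three}
The following statements hold.
\begin{enumerate}
\item $\lambda(k)\sim Cq^{-k}$ as $k\to\infty$, for some $C>0$.
\item If $0\leq p\leq q$ and $x\in\Sim\setminus\{\unit\}$, then
$K_{\Da(x)}(p)>0$.
\item If $q<p<1$, then $K_A(p)<0$ for some $A\subseteq\Sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Point~1 follows by expanding $G_n=1/H_n$ in partial fractions.

For point~2, $\Da(x)=\Dl(x^{-1}\Delta)$ has the form~$\Sigma_\pi$. It differs
from~$\Sigma$, since $x^{-1}\Delta$ is shorter than~$\Delta$. By
Lemma~\ref{lem:product}, $K_{\Da(x)}$ is a product of polynomials $H_m$ with
$m<n$, and these are positive on~$[0,q]$.

For point~3, choose $m\in\{3,\dots,n\}$ with $q_m<p\leq q_{m-1}$, and let $A$
consist of the generators on the first $m$ strands. Then $K_A(p)=H_m(p)<0$.
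\end{proof}

\paragraph*{Examples on three and four strands.}
In the Artin case, $F_3=t+t^2$, so $q_3=(\sqrt5-1)/2$, and
$F_4=t+t^3+t^2(1-t)/(1-t-t^2)$. In the dual case, $F_3=2t$, so $q_3=1/2$, and
$F_4=2t+t(1-t)/(1-2t)$, so $q_4=(5-\sqrt5)/10$.

\section{Uniform measures}\label{sec:measures}

\subsection{Finite and infinite braids}

Let $\Mbar$ be the compact metrizable space of all infinite paths in
$(\Sim,\to)$, with the product topology and with coordinates $X_1,X_2,\dots$
Normal forms identify $M$ with a dense set of isolated points of~$\Mbar$. Its
complement $\partial M$, the \emph{boundary}, consists of the paths that
avoid~$\unit$; one of them is $\Delta^\infty=(\Delta,\Delta,\dots)$. For
$x\in M$, let $\Up x$ be the closure of $xM$ in~$\Mbar$.

\begin{definition}
A Borel probability measure $\nu$ on $\Mbar$ is \emph{uniform of parameter}
$p\geq0$ if $\nu(\Up x)=p^{|x|}$ for all $x\in M$.
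\end{definition}

For $x\in\Sim$, the braid $x\Delta_I$ is simple if and only if
$\Delta_I\leq x^{-1}\Delta$, that is, $I\subseteq\Da(x)$. The \emph{M\"obius
transform} of $x\mapsto p^{|x|}$ on $\Sim$ is therefore
\[
h_p(x)=\sum_{I\subseteq\Sigma\,:\ x\Delta_I\in\Sim}(-1)^{|I|}\,p^{|x\Delta_I|}
=p^{|x|}K_{\Da(x)}(p).
\]
We have $h_p(\unit)=H_n(p)$, which is positive for $p<q$ and zero for $p=q$. By
Corollary~\ref{cor:three}(2),
\begin{equation}\label{eq:hpos}
h_p(x)>0\qquad\text{for }x\neq\unit\text{ and }0<p\leq q.
\end{equation}

\begin{lemma}\label{lem:cyl}
Each set $\Up x$ is open and closed, and contains~$\Delta^\infty$. If $\nu$ is
uniform of parameter~$p$, then
\begin{equation}\label{eq:mass}
\nu\bigl(\,\overline{E(x,A)}\,\bigr)=p^{|x|}K_A(p)
\end{equation}
for all $x\in M$ and $A\subseteq\Sigma$. In particular, for every path
$x_1\to\dots\to x_j$,
\begin{equation}\label{eq:cyl}
\nu(X_1=x_1,\dots,X_j=x_j)=p^{|x_1|+\dots+|x_{j-1}|}\,h_p(x_j).
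\end{equation}
\end{lemma}

\begin{proof}
Since $M$ is dense, a continuous function on $\Mbar$ whose restriction to $M$ is
an indicator $\one_E$ must equal $\one_{\overline E}$. Choose $j$ with
$x\leq\Delta^j$. The indicator of $\{x\leq X_1\cdots X_j\}$ is continuous, and
restricts to $\one_{xM}$ by~\eqref{eq:nf}. So this set is $\Up x$, which proves
the first assertion. By the same remark, \eqref{eq:ie} extends to
\[
\one_{\overline{E(x,A)}}=\sum_{I\subseteq A}(-1)^{|I|}\,\one_{\Up(x\Delta_I)},
\]
and integration gives~\eqref{eq:mass}. The cylinder in~\eqref{eq:cyl} is open
and closed, so it is the closure of the set~\eqref{eq:prefix}.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:class}
A uniform measure of parameter $p$ exists if and only if $p\in[0,q]\cup\{1\}$.
It is then unique; denote it by~$\nu_p$.
\begin{enumerate}
\item $\nu_0$ and $\nu_1$ are the Dirac measures at $\unit$ and
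at~$\Delta^\infty$.
\item For $0<p<q$, $\nu_p$ is carried by~$M$, and
$\nu_p(\{x\})=H_n(p)\,p^{|x|}>0$ for all $x\in M$.
\item The support of $\nu_q$ is $\partial M$, and $\nu_q$ is the only
probability measure giving mass $q^{|x|}$ to $\partial M\cap\Up x$ for all
$x\in M$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Uniqueness and range of~$p$.} Let $\nu$ be uniform of parameter~$p$. It is
determined by its values~\eqref{eq:cyl} on cylinders. We have
$p=\nu(\Up\sigma_1)\leq1$. By~\eqref{eq:mass}, $K_A(p)\geq0$ for all~$A$, so
Corollary~\ref{cor:three}(3) excludes $q<p<1$.

\emph{Existence.} The two Dirac measures are uniform of parameters $0$ and~$1$.
For $0<p<q$, the weights in point~2 give to $xM$ the mass
$H_n(p)\,p^{|x|}G_n(p)=p^{|x|}$, as required. For $p=q$, let $\mu_k$ be the
uniform distribution on the elements of $M$ of length~$k$. By
Corollary~\ref{cor:three}(1),
\begin{equation}\label{eq:ratio}
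\mu_k(\Up x)=\frac{\lambda(k-|x|)}{\lambda(k)}\longrightarrow q^{|x|}
\qquad(k\to\infty).
\end{equation}
The sequence $(\mu_k)$ has weak cluster points because $\Mbar$ is compact. Each
of them is uniform of parameter~$q$, because $\Up x$ is open and closed.

\emph{Point~3.} Since $E(x,\Sigma)=\{x\}$ and $H_n(q)=0$, \eqref{eq:mass} gives
$\nu_q(M)=0$. Every cylinder that meets $\partial M$ has positive mass,
by~\eqref{eq:cyl} and~\eqref{eq:hpos}. Finally, a probability measure with the
stated values is carried by $\partial M$ (take $x=\unit$), hence is uniform of
parameter~$q$.
\end{proof}

\subsection{The Markov chain of Garside factors}

\begin{theorem}\label{thm:markov}
Let $0<p\leq q$. Put $\Sim_p=\Sim$ if $p<q$, and
$\Sim_q=\Sim\setminus\{\unit\}$. Then $h_p$ is a probability distribution on
$\Sim$ with support~$\Sim_p$. Under~$\nu_p$, the sequence $(X_j)_{j\geq1}$ is a
Markov chain on $\Sim_p$ with initial distribution $h_p$ and transition matrix
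\[
P_{x,y}=\one(x\to y)\;p^{|x|}\,\frac{h_p(y)}{h_p(x)}.
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:cyl}, $h_p$ is the law of~$X_1$. Its support is $\Sim_p$,
by~\eqref{eq:hpos} and the value of $h_p(\unit)$. By~\eqref{eq:cyl} again, every
$X_j$ lies in $\Sim_p$ almost surely. For a path in~$\Sim_p$, the product
$h_p(x_1)P_{x_1,x_2}\cdots P_{x_{j-1},x_j}$ telescopes to the right side
of~\eqref{eq:cyl}. For a sequence that is not a path, the product vanishes and
the cylinder is empty. The case $j=2$ shows that $P$ is stochastic, and the
general case is the Markov property.
\end{proof}

\paragraph*{Example on three strands.}
In both monoids, $K_{\Da(x)}=1-t$ for every simple $x\neq\unit,\Delta$. Hence
an arrow $x\to y$ between two such braids has probability~$p^{|y|}$.

\section{Consequences for finite uniform distributions}\label{sec:finite}

\begin{theorem}\label{thm:conv}
The uniform distribution $\mu_k$ on braids of length $k$ converges weakly
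to~$\nu_q$. In particular, for each~$j$, the first $j$ factors of the normal
form converge in law to the first $j$ states of the chain of
Theorem~\ref{thm:markov} with $p=q$.
\end{theorem}

\begin{proof}
By~\eqref{eq:ratio} and uniqueness, $\nu_q$ is the only cluster point
of~$(\mu_k)$ in the compact space of probability measures on~$\Mbar$. The map
$(X_1,\dots,X_j)$ is continuous.
\end{proof}

The applications given in~\cite{AGJM} follow as they do there. Let $n\geq3$, so
that $q<1$. Since $x\to\Delta$ forces $x=\Delta$, the factors equal to $\Delta$
form an initial segment of the normal form. Let $N$ be their number. Then
\[
\mu_k(N\geq m)=\mu_k(\Up\Delta^m)\longrightarrow q^{m|\Delta|},
\]
so $N$ is asymptotically geometric. For $i\geq1$, the factor $X_{N+i}$ is
continuous except at the $\nu_q$-null point~$\Delta^\infty$. Its law under
$\mu_k$ therefore converges to a law $\ell_i$ on
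$\Sim^\circ=\Sim\setminus\{\unit,\Delta\}$. By Theorem~\ref{thm:markov},
\begin{equation}\label{eq:ell}
\ell_1(y)=\frac{h_q(y)}{1-q^{|\Delta|}},\qquad \ell_{i+1}=\ell_iP.
\end{equation}

\section{An explicit computation}\label{sec:four}

The stable region conjecture of Gebhardt and Tawn~\cite{GT}, as formulated
in~\cite{AGJM}, asserts for $B_n^+$ that the limits $\ell_i$ exist and that they
do not depend on $i$ for large~$i$. We have just recovered the first assertion.
Against the second, it is shown in~\cite{AGJM} that $\ell_1$ is not invariant
under $P$ when $n\geq4$. As $P$ is singular, a further argument is needed to
rule out invariance after finitely many steps. We supply it for $n=4$ only,
which is enough to refute the assertion.

\begin{proposition}
In $B_4^+$, we have $\ell_{i+1}\neq\ell_i$ for every $i\geq1$.
\end{proposition}

\begin{proof}
For functions $u$ on $\Sim^\circ$, put
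$Tu(y)=\sum_{x\in\Sim^\circ:\,x\to y}q^{|x|}u(x)$. By~\eqref{eq:ell},
$\ell_i/\ell_1=T^{i-1}\one$. The operator $T$ preserves the space $V$ of
functions of $\Dl(y)$ that are invariant under the automorphism
$\sigma_1\leftrightarrow\sigma_3$. Also $T\one\neq\one$, since the predecessors
of $\sigma_1\sigma_3$ form a proper subset of those of~$\sigma_1$. It is thus
enough to show that $T$ is injective on~$V$.

Let $u\in V$ satisfy $Tu=0$. For $\emptyset\neq J\subsetneq\Sigma$, let $v(J)$ be
the sum of $q^{|x|}u(x)$ over the $x$ with $\Sigma\setminus\Da(x)=J$. Then
$Tu(y)=\sum_{J\supseteq\Dl(y)}v(J)$, so $v=0$ by downward induction on~$J$.
Write generators as indices, and let $a,b,c,d$ be the values of $u$ for
$\Dl=\{1\},\{2\},\{1,3\},\{1,2\}$. We find:
\[
\begin{array}{c|l|l}
J&\text{braids }x&v(J)\\\hline
\{1\}&1,\ 21,\ 321&(q+q^3)a+q^2b\\
\{2\}&2,\ 12,\ 32,\ 132,\ 2132&2q^2a+(q+q^4)b+q^3c\\
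\{1,3\}&13,\ 213,\ 1213,\ 2321,\ 12321&q^3b+(q^2+q^5)c+2q^4d\\
\{1,2\}&121,\ 1321,\ 21321&q^4c+(q^3+q^5)d
\end{array}
\]
This system has determinant $q^7(1-q^3-q^4+2q^5-q^6-q^7+q^{10})$, which is
positive because $q<q_3<2/3$. Hence $u=0$.
\end{proof}

\section{Extensions}\label{sec:ext}

Lemma~\ref{lem:pos} survives the passage to infinitely many strands. Let
$\xi_0(t)$ be the power series solving
$\sum_{r\geq0}(-\xi_0)^rt^{r(r-1)/2}=0$, so that $-\xi_0$ is the leading root of
the partial theta function. Flores and Gonz\'alez-Meneses~\cite{FG} showed that
$\xi_0$ counts the positive braids $y$ on infinitely many strands with
$\Dl(y)\subseteq\{\sigma_1\}$. By~\eqref{eq:series}, it is the coefficientwise
limit of $H_{n-1}/H_n$ in the Artin case. Lemma~\ref{lem:pos} then gives
$1-1/\xi_0\succeq t+t^2+t^3+\cdots$. We recover Sokal's
theorem~\cite[Theorem~1.2]{Sok} that the coefficients of $1/\xi_0$ after the
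constant term are negative.

The identity~\eqref{eq:ie} and Lemma~\ref{lem:cyl} use only the Garside
structure and the additive length. Lemma~\ref{lem:rec}, on the other hand, uses
the fact that cutting a set of strands in two leaves two monoids of the same
family. Our proof therefore does not replace~\cite{AGJM2} for general
Artin--Tits monoids. It would be interesting to know whether a similar
induction works for the other spherical types.

\end{document}
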